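# Sub-Riemannian Navier–Stokes system on stratified Lie groups: well-posedness in $BMO^{-1}$ and sharp smoothing effects

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Tendani-Soler's sub-Riemannian Navier–Stokes system on an arbitrary stratified Lie group. Although the Leray projector does not commute with the sub-Laplacian, the kernel of the Stokes semigroup satisfies the same pointwise bounds as the Euclidean Oseen kernel. We deduce global well-posedness for small data in $BMO^{-1}$, and local well-posedness with unconditional uniqueness for large data in the critical Lebesgue space. Critical Sobolev regularity, left- or right-invariant, is propagated. The solutions are real analytic in all variables on groups of step two, and this fails on every group of higher step. On the Heisenberg group $\mathbb H^d$, we show that $4d$ is the optimal growth rate of the vertical radius of analyticity. On $\mathbb H^1$ this rate is attained for small data in a critical Besov space.

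## 1. Introduction

This article addresses three questions about viscous incompressible flows with horizontal velocity: how rough the initial data can be, whether the solutions are analytic, and how fast their radius of analyticity grows. We first recall the model and what is known about it.

### 1.1 Presentation of the model

Let $G$ be a stratified Lie group of step $r\ge2$, with Lie algebra $\mathfrak g_1\oplus\dots\oplus\mathfrak g_r$, dilations $\delta_\mu$ and homogeneous dimension $Q=\sum_j j\dim\mathfrak g_j\ge4$. Fix a basis $X_1,\dots,X_m$ of $\mathfrak g_1$, viewed as left-invariant vector fields, and set
$$\nabla=(X_1,\dots,X_m),\qquad \operatorname{div}u=\sum_jX_ju_j,\qquad \mathcal L=-\sum_jX_j^2 .$$
The right-invariant counterparts are denoted by $\tilde X_j$ and $\tilde{\mathcal L}$. We consider the Cauchy problem
$$\partial_tu+\mathcal Lu+u\cdot\nabla u=-\nabla p,\qquad \operatorname{div}u=0,\qquad u_{|t=0}=u_0, \tag{1.1}$$
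where $u$ takes values in $\mathbb R^m$. It is invariant under $u\mapsto\mu u(\mu^2t,\delta_\mu x)$.

The basic example is $\mathbb H^d$, with coordinates $(Y,s)=(y,\eta,s)$ and horizontal fields $\partial_{y_j}+2\eta_j\partial_s$ and $\partial_{\eta_j}-2y_j\partial_s$. There $Q=2d+2$. We write $D_s=-i\partial_s$.

**Earlier work.** System (1.1) was derived by Tendani-Soler [TS], who constructed weak solutions of finite energy. Let $\dot H^\ell$ and $\tilde H^\ell$ be the homogeneous Sobolev spaces of $\mathcal L$ and $\tilde{\mathcal L}$. On $\mathbb H^d$, he proved the following [TS, Theorems 1.2.4 and 1.2.5].

- Small data in $\tilde H^d$ generate global smooth solutions, which are unique in the associated energy class.
- For each $\sigma<4d$, under a smallness condition depending on $\sigma$, their radius of analyticity in $s$ is at least $\sigma t$.

In $\dot H^d$ he obtained existence on bounded time intervals for small data that are already analytic in $s$. He left open uniqueness in $\dot H^d$, analyticity in the horizontal variables, and well-posedness and regularity on general stratified groups [TS, Sections 1.2, 8 and 9]. We know of no later progress on these questions. Oka [O] studied a different model, in which the constraint uses right-invariant fields and so commutes with $\mathcal L$. Chamorro and Jarrín [CJ] studied a stationary problem with a rough drift.

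### 1.2 Main results: well-posedness and smoothing effects

**Notation.** We write $X^I=X_{i_1}\cdots X_{i_k}$ and $|I|=k$. Balls are taken for the Carnot–Carathéodory distance. The letter $H$ stands for either of the critical spaces $\dot H^{Q/2-1}$ and $\tilde H^{Q/2-1}$. The space $BMO^{-1}$ consists of the distributions $f=\operatorname{div}F$ with $F\in BMO(G)$, normed by $\inf\|F\|_{BMO}$. Then $H\hookrightarrow L^Q\hookrightarrow BMO^{-1}$. For $0<T\le\infty$, set
$$\|u\|_{\mathcal X_T}=\sup_{0<t<T}\sqrt t\,\|u(t)\|_{\infty}+\sup_{x\in G,\ R^2<T}\Big(R^{-Q}\int_0^{R^2}\!\!\int_{B(x,R)}|u|^2\Big)^{1/2}.$$
Let $\mathcal D_\sigma$ be the space of divergence-free test fields.

**Definition 1.1.** A divergence-free $u\in L^2_{loc}([0,T)\times G)$ is a *solution* of (1.1) if, for all $\varphi\in\mathcal D_\sigma$ and $0<t<T$,
$$\langle u(t),\varphi\rangle=\langle u_0,\varphi\rangle+\int_0^t\big(\langle u\otimes u,\nabla\varphi\rangle-\langle u,\mathcal L\varphi\rangle\big)\,d\tau. \tag{1.2}$$
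It is *mild* if $u(t)=S(t)u_0-\int_0^tS(t-\tau)\operatorname{div}(u\otimes u)\,d\tau$, where $S$ is the Stokes semigroup of Section 4.

**Well-posedness in $BMO^{-1}$.** Our first result extends the theorem of Koch and Tataru [KT] to every stratified group.

**Theorem 1.2.** There exist $\varepsilon_0,C>0$ such that, for every divergence-free $u_0$ with $\|u_0\|_{BMO^{-1}}\le\varepsilon_0$, problem (1.1) has a unique global mild solution with $\|u\|_{\mathcal X_\infty}\le C\varepsilon_0$. The map $u_0\mapsto u\in\mathcal X_\infty$ is Lipschitz, and $u(t)\to u_0$ in $\mathcal D'$ as $t\to0$. Moreover, $u$ and $p$ are smooth on $(0,\infty)\times G$, and
$$\|\partial_t^nX^Iu(t)\|_\infty\le C_{n,I}\,t^{-n-\frac{1+|I|}2}\,\|u_0\|_{BMO^{-1}}\qquad\text{for all }n,I.$$

**Well-posedness in $L^Q$ and in Sobolev spaces.** In the Euclidean setting, existence in the critical Lebesgue space is due to Kato [K], and unconditional uniqueness to Furioli, Lemarié-Rieusset and Terraneo [FLT].

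**Theorem 1.3.** Let $u_0\in L^Q$ be divergence-free, of any size.

1. Problem (1.1) has a maximal solution $u\in\mathcal C([0,T^*);L^Q)$, which is smooth for $t>0$. Two solutions in $\mathcal C([0,T];L^Q)$ with the same data coincide.
2. If $\|u_0\|_{BMO^{-1}}\le\varepsilon_0$, then $T^*=\infty$, $u$ is the solution of Theorem 1.2, and $\|u(t)\|_{L^Q}\to0$ as $t\to\infty$.
3. If $u_0\in H$, then $u\in\mathcal C([0,T^*);H)$ and $\nabla u\in L^2_{loc}([0,T^*);H)$. In the case of Item 2, $u\in\mathcal C_b(\mathbb R_+;H)$ and $\nabla u\in L^2(\mathbb R_+;H)$, and both depend in a Lipschitz way on $u_0$ in bounded subsets of $H$.

This settles the well-posedness questions of [TS] in $\dot H^d$ and in $\tilde H^{Q/2-1}(G)$, for either parity of $Q$. The $H$ norm need not be small.

**Analyticity.** Whether the solutions are analytic depends only on the step.

**Theorem 1.4.**

1. If $r=2$, the solutions of Theorems 1.2 and 1.3, and their pressures, are real analytic in $(t,x)$ for $t>0$.
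2. For any $r$ and any $Z\in\mathfrak g_r$, the solutions of Theorem 1.2 satisfy
$$\|Z^ku(t)\|_\infty\le C_Z^{k+1}(k!)^{r/2}\,t^{-\frac{1+rk}2}\,\|u_0\|_{BMO^{-1}}\qquad(k\in\mathbb N).$$
3. Let $Z\in\mathfrak g_r\setminus\{0\}$. There is a divergence-free $v\in\dot H^{Q/2-1}\cap\tilde H^{Q/2-1}$ such that, for each $t>0$ and almost every small $a\in\mathbb R$, the solution with data $av$ satisfies
$$\limsup_{k\to\infty}\frac{\log|Z^ku(t,0)|}{k\log k}=\frac r2 .$$
In particular, if $r\ge3$, then $u(t)$ is not real analytic.

**The vertical radius on $\mathbb H^d$.** For a Banach space $E$, let
$$\operatorname{rad}_E(f)=\liminf_{k\to\infty}\big(k!/\|\partial_s^kf\|_E\big)^{1/k}.$$
For $f\in E=\tilde H^d$, the spectral theorem shows that this equals $\sup\{R:e^{R|D_s|}f\in E\}$, the radius used in [TS].

**Theorem 1.5.** Let $G=\mathbb H^d$. Take $E=L^\infty$, or $E=H$ when $u_0\in H$.

1. For each $\sigma<4d$ there is $\varepsilon_\sigma>0$ such that $\|u_0\|_{BMO^{-1}}\le\varepsilon_\sigma$ implies $\operatorname{rad}_E(u(t))\ge\sigma t$ for all $t>0$.
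2. Every solution of Theorem 1.3 satisfies $\liminf_{t\to0}\operatorname{rad}_E(u(t))/t\ge4d$. In the case of Theorem 1.3, Item 2, we also have $\liminf_{t\to\infty}\operatorname{rad}_E(u(t))/t\ge4d$.
3. There is a divergence-free $v\in\dot H^d\cap\tilde H^d$ such that both lower limits equal $4d$ for the data $av$, for almost every small $a\in\mathbb R$. Hence Item 1 is false for every $\sigma>4d$.
4. If $d=1$ and $u_0$ is small in the Besov space $\dot B^1_{2,1}$, then
$$\sup_{t>0}\|e^{4t|D_s|}u(t)\|_{\dot H^1}\le C\|u_0\|_{\dot B^1_{2,1}} .$$
Some of these solutions satisfy $\operatorname{rad}_E(u(t))=4t$ for all $t>0$.

We do not decide whether Item 1 holds at the endpoint $\sigma=4d$ in general; see Section 8.

### 1.3 Outline of the article

Section 2 collects facts on stratified groups, and Section 3 explains the strategy. The linear estimates are proved in Section 4. Theorem 1.2 is proved in Section 5, Theorem 1.3 in Section 6, and Theorems 1.4 and 1.5 in Section 7. Section 8 discusses optimality and open problems.

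## 2. Stratified Lie groups

Unless stated otherwise, the facts recalled in Sections 2.1 and 2.2 can be found in [F, FS, FR].

### 2.1 Invariant vector fields and kernels

We use exponential coordinates, and $|x|$ is the distance from $x$ to the origin. The convolution $f*k(x)=\int k(y^{-1}x)f(y)\,dy$ satisfies
$$X_j(f*k)=f*X_jk,\qquad (X_jf)*k=f*\tilde X_jk,\qquad \tilde X_j(f*k)=(\tilde X_jf)*k. \tag{2.1}$$
There are homogeneous polynomials $q_{jJ}$ of degree $|J|-1$ such that
$$X_jf=\sum_{1\le|J|\le r}\tilde X^J(q_{jJ}f), \tag{2.2}$$
and the same holds with $X$ and $\tilde X$ exchanged. Likewise, each coordinate derivative can be written both as $\sum_{|J|\ge1}X^J(q_J\,\cdot)$ and as $\sum_{|J|\ge1}q'_JX^J$, with polynomial coefficients.

Let $\mathcal K_\mu$ be the space of smooth functions such that $|X^Ik(x)|\le C_I(1+|x|)^{-Q-\mu-|I|}$ for all $I$. By (2.2), both $X_j$ and $\tilde X_j$ map $\mathcal K_\mu$ to $\mathcal K_{\mu+1}$. By (2.1) and (2.2), for $k\in\mathcal K_\mu$ there are $k_{ij}\in\mathcal K_\mu$, depending continuously on $k$, such that
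$$X_j(f*k)=\sum_i(X_if)*k_{ij}. \tag{2.3}$$

The kernel of $\mathcal L^{-1}$ is homogeneous of degree $2-Q$ and smooth away from $0$. For $|I|+|J|=2$, the operator $X^I\mathcal L^{-1}X^J$ is bounded on $L^q$ for $1<q<\infty$. Its kernel $k$ is homogeneous of degree $-Q$ and smooth away from $0$. This applies to the Leray projector
$$\mathbb P=\mathrm{Id}+\nabla\mathcal L^{-1}\operatorname{div}.$$

Fix $\chi\in\mathcal D(B(0,1))$ equal to $1$ near $0$, and set $\chi_R=\chi\circ\delta_{1/R}$. Convolution with $\chi_Rk$ is bounded on $L^2$, uniformly in $R$. Indeed, by dilation we may take $R=1$. The operator is then local at scale one, and on each unit ball it differs from convolution with $k$ by an operator with bounded kernel.

### 2.2 Function spaces

For every real $\ell$, $X_j$ maps $\dot H^{\ell+1}$ to $\dot H^\ell$, so $\mathbb P$ is bounded on $\dot H^\ell$. Let $\Pi_j=\mathbf 1_{[4^j,4^{j+1})}(\mathcal L)$ and $\|f\|_{\dot B^\ell_{2,1}}=\sum_{j\in\mathbb Z}2^{j\ell}\|\Pi_jf\|_2$. The Gaussian bound on the heat kernel gives
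$$\|\Pi_jf\|_q\le C2^{jQ(\frac12-\frac1q)}\|\Pi_jf\|_2\qquad(2\le q\le\infty). \tag{2.4}$$

For $\ell>0$ and $f,g\in\dot H^\ell\cap L^2\cap L^\infty$, we have [CRT]
$$\|fg\|_{\dot H^\ell}\le C\big(\|f\|_\infty\|g\|_{\dot H^\ell}+\|g\|_\infty\|f\|_{\dot H^\ell}\big). \tag{2.5}$$
This homogeneous form follows from the inhomogeneous one by dilation. If $\ell<Q/2$, it extends to $\dot H^\ell\cap L^\infty$, by approximating $f$ with $f-e^{-R\mathcal L}f$. The map $x\mapsto x^{-1}$ transfers (2.4) and (2.5) to $\tilde{\mathcal L}$.

We shall use Carleson's embedding. If a measure $\varrho$ satisfies $\varrho((0,R^2)\times B(x,R))\le MR^Q$ for all $x$ and $R$, then
$$\int|e^{-t\mathcal L}f|^2\,d\varrho\le CM\|f\|_2^2 . \tag{2.6}$$
For $F\in BMO$, besides the John–Nirenberg inequality, we use
$$\int\frac{|F(y)-F_{B(x,R)}|}{(R+|y^{-1}x|)^{Q+1}}\,dy\le \frac CR\|F\|_{BMO}. \tag{2.7}$$
The Poincaré inequality [J] gives $\|\nabla\mathcal L^{-1}f\|_{BMO}\le C\|\nabla^2\mathcal L^{-1}f\|_Q\le C\|f\|_Q$. Hence $L^Q\hookrightarrow BMO^{-1}$.

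### 2.3 Divergence-free fields

By (2.7), any $u_0=\operatorname{div}F\in BMO^{-1}$ acts on $\mathcal K_0$ through $\langle u_0,\psi\rangle=-\langle F,\nabla\psi\rangle$. This action is continuous along sequences that are bounded in $\mathcal K_0$ and converge in $\mathcal C^\infty_{loc}$. In particular, it does not depend on the choice of $F$.

For a test field $\varphi$, we have $\mathbb P\varphi-\varphi=\nabla\psi$ with $\psi\in\mathcal K_{-1}$. Approximating $\psi$ by $\chi_R\psi$ gives
$$\langle u_0,\mathbb P\varphi\rangle=\langle u_0,\varphi\rangle\qquad\text{if }\operatorname{div}u_0=0. \tag{2.8}$$

**Lemma 2.1.**

1. A distribution that vanishes on $\mathcal D_\sigma$ is of the form $\nabla p$.
2. Every divergence-free $\varphi\in\mathcal K_0$ is the limit of fields $\varphi_R\in\mathcal D_\sigma$, with $X^I\varphi_R\to X^I\varphi$ in $L^q$ for all $I$ and all $1<q<\infty$.

*Proof.* A test function $g$ of mean zero is the Euclidean divergence of a test field that depends linearly and continuously on $g$. Expressing the coordinate derivatives through the $X^J$, we obtain a continuous linear map $\mathcal B$, with values in test fields, such that $\operatorname{div}\mathcal Bg=g$.

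For Item 1, let $f$ be the distribution and fix a test function $g_0$ of integral one. Set $\langle p,g\rangle=-\langle f,\mathcal B(g-g_0\int g)\rangle$. Then $\nabla p=f$, because $\varphi-\mathcal B\operatorname{div}\varphi\in\mathcal D_\sigma$ for every test field $\varphi$.

For Item 2, the functions $g_R=R^Q\nabla\chi\cdot(\varphi\circ\delta_R)$, $R\ge1$, have mean zero and are bounded in $\mathcal D$. The fields $\varphi_R=\chi_R\varphi-R^{-Q}(\mathcal Bg_R)\circ\delta_{1/R}$ have the required properties. ∎

## 3. Main ideas

**The Stokes kernel.** The obstacle identified in [TS] is that $[\mathbb P,\mathcal L]$ has order two, so the Stokes semigroup is not a perturbation of the heat semigroup. We estimate its kernel directly. As in [TS], we differentiate with right-invariant fields, which commute with the system. We do so locally, where these fields control all derivatives. In the local energy inequality the pressure is multiplied by a term of lower order, so it can be absorbed. Homogeneity then turns the local bounds into global ones.

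**Left-invariant regularity.** The kernel bounds imply that the Stokes operator and $\mathcal L$ define equivalent Sobolev norms. In the norm defined by the Stokes operator, the commutator does not appear.

**Analyticity.** We use the parameter method of Angenent [A]. The function $u(\zeta t,x\exp(t\xi))$ solves a system of the same type, which we solve for complex $\zeta$ and $\xi$. In step two, this gives holomorphy in time and in the central variables. Together with the Cauchy–Riemann equations, the system then becomes elliptic.

**Optimality.** The solution with data $av$ is holomorphic in $a$. By subharmonicity, extra regularity for many real values of $a$ would pass to the linearized solution, which we can analyze directly.

## 4. The Stokes system

### 4.1 A family of semigroups

From now on, fields may take complex values. Let $A$ be the self-adjoint operator on $L^2_\sigma=\mathbb PL^2$ associated with the form $\|\nabla v\|_2^2$. It is positive and injective. If $v\in L^2_\sigma\cap\dot H^{2n}$, then $A^nv=(\mathbb P\mathcal L)^nv$.

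Let $\mathfrak z=\mathfrak g_2$ if $r=2$, and $\mathfrak z=\{0\}$ otherwise. For $\theta=(\zeta,\xi)\in\mathbb C\times\mathfrak z_{\mathbb C}$, set $L_\theta=\zeta\mathcal L-\xi$. This is a linear combination of the operators $X_iX_j$. Let $\Theta$ be the open set of those $\theta$ for which there is $\kappa>0$ with
$$\operatorname{Re}\langle L_\theta f,f\rangle\ge\kappa\|\nabla f\|_2^2\qquad(f\in\mathcal D). \tag{4.1}$$
It contains $(1,0)$. We fix a compact set $\Theta_0\subset\Theta$. In Sections 4 to 6, all constants are uniform for $\theta\in\Theta_0$.

The operator $A$ commutes with central translations. In the joint spectral resolution of $A$ and $-i\mathfrak z$, with variables $(\alpha,\lambda)$, the operator $\mathbb PL_\theta$ acts as multiplication by $\mu_\theta=\zeta\alpha-i\xi\cdot\lambda$. By (4.1), $\kappa\alpha\le\operatorname{Re}\mu_\theta\le|\mu_\theta|\le C\alpha$. We define
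$$S_\theta(t)=e^{-t\mu_\theta}\,\mathbb P .$$
The Stokes semigroup corresponds to $\theta=(1,0)$. We usually omit the index $\theta$.

Let $w(t)=S(t)w_0+\int_0^tS(t-\tau)g(\tau)\,d\tau$. The spectral theorem and Young's inequality in time give, for real $\ell$,
$$\|A^{\frac\ell2}w(t)\|_2^2+\int_0^t\|A^{\frac{\ell+1}2}w\|_2^2\le C\|A^{\frac\ell2}\mathbb Pw_0\|_2^2+C\int_0^t\|A^{\frac{\ell-1}2}\mathbb Pg\|_2^2 . \tag{4.2}$$
When the right-hand side is finite, $A^{\ell/2}w$ is continuous in $L^2$. The same holds with $S^*$ in place of $S$.

### 4.2 Kernel estimates

Since $S(t)$ is left-invariant, $S(t)f=f*K_t$ for a matrix-valued distribution $K_t$. By homogeneity, $K_t=t^{-Q/2}K_1\circ\delta_{1/\sqrt t}$.

**Theorem 4.1.** The kernel $K_t$ is smooth, and for all $I$ and $J$,
$$|X^I\tilde X^JK_t(x)|\le C_{I,J}\,(\sqrt t+|x|)^{-Q-|I|-|J|}.$$

*Proof.* By (2.2) and homogeneity, it suffices to bound each $X^IK_{t_0}(x_0)$ uniformly for $t_0>0$ and $\sqrt{t_0}+|x_0|=1$.

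Let $f$ be a test field supported in $B(0,\frac1{10})$ with $\|f\|_2=1$, and let $u=S(t)f$. By (4.2), $\|u\|_{L^\infty L^2}+\|\nabla u\|_{L^2L^2}\le C$. Fix $I$ and set $v=\tilde X^Iu=S(t)\tilde X^If$. Then $v\in\mathcal C_b(L^2)$, $\nabla v\in L^2L^2$, and
$$\partial_tv+L_\theta v+\nabla\varpi=0,\qquad\operatorname{div}v=0,\qquad\varpi=\mathcal L^{-1}\operatorname{div}L_\theta v=(\nabla v)*k .$$
Here $k$ is a combination of the kernels of the operators $\mathcal L^{-1}X_iX_j$.

For $\rho\le\frac1{10}$, put $B_\rho=B(x_0,\rho)$, $J_\rho=\{t>0:|t-t_0|<\rho\}$ and $\Omega_\rho=J_\rho\times B_\rho$. Define the finite quantity
$$e(\rho)=\sup_{t\in J_\rho}\|v(t)\|_{L^2(B_\rho)}+\|\nabla v\|_{L^2(\Omega_\rho)} .$$
Below, the constants and the exponents $N,N'$ may depend on $I$, but not on $f$, $t_0$ or $x_0$.

*Step 1: two splittings.* We claim that, whenever $\rho+\epsilon\le\frac1{10}$,
$$\|v\|_{L^2(\Omega_\rho)}\le C\epsilon\,e(\rho+\epsilon)+C\epsilon^{-N},\qquad \|\varpi\|_{L^2(\Omega_\rho)}\le Ce(\rho+\epsilon)+C\epsilon^{-N}. \tag{4.3}$$

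Let $\phi_\epsilon$ be a mollifier supported in $B(0,\epsilon)$. Integration along horizontal geodesics gives $\|v-v*\phi_\epsilon\|_{L^2(B_\rho)}\le\epsilon\|\nabla v\|_{L^2(B_{\rho+\epsilon})}$. On $B(0,2)$, the operator $\tilde X^I$ is a combination with bounded coefficients of the $X^J$ with $|J|\le r|I|$. Since $v*\phi_\epsilon=\tilde X^I(u*\phi_\epsilon)$, we get
$$\|v*\phi_\epsilon\|_{L^2(B_\rho)}\le C\sum_{|J|\le r|I|}\|u*X^J\phi_\epsilon\|_2\le C\epsilon^{-N}.$$
This proves the first bound.

For the second, write $k=\chi_\epsilon k+k'$. By Section 2.1, $\|\nabla v*(\chi_\epsilon k)\|_{L^2(B_\rho)}\le C\|\nabla v\|_{L^2(B_{\rho+\epsilon})}$. On $B_\rho$, the remainder $\nabla v*k'=\tilde X^I(\nabla u*k')$ is bounded pointwise by
$$C\|\nabla u(t)\|_2\sum_{|J|\le r|I|}\|X^Jk'\|_2\le C\epsilon^{-N}\|\nabla u(t)\|_2 .$$
Integration in time completes the proof of (4.3).

*Step 2: local energy inequality.* Suppose $\rho+2h\le\frac1{10}$. Let $\psi$ be a cutoff equal to $1$ on $\Omega_\rho$ and vanishing outside $\Omega_{\rho+h}$ for $t>0$, with $|\partial_t\psi|+|\nabla\psi|\le C/h$. Test the equation against $\psi^2v$. We use $\operatorname{div}(\psi^2v)=2\psi\nabla\psi\cdot v$, the identity
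$$X_jv\cdot\overline{X_i(\psi^2v)}=\big(X_j(\psi v)-vX_j\psi\big)\cdot\overline{\big(X_i(\psi v)+vX_i\psi\big)},$$
and (4.1) applied to $\psi v$. This gives
$$e(\rho)^2\le C\|\psi(0)v(0)\|_2^2+Ch^{-2}\|v\|^2_{L^2(\Omega_{\rho+h})}+Ch^{-1}\|\varpi\|_{L^2(\Omega_{\rho+h})}\|v\|_{L^2(\Omega_{\rho+h})}.$$

The first term on the right vanishes unless $t_0<\frac1{10}$. In that case $|x_0|>\frac23$, so $B_{1/10}$ is at distance at least $\frac25$ from the support of $f$. The kernel of $\mathbb P$ is smooth away from $0$, so $v(0)=\tilde X^I\mathbb Pf$ is bounded by $C$ on $B_{1/10}$.

Now apply (4.3) with $\epsilon=h$ for $\varpi$, and with $\epsilon=\beta h$ for $v$, where $0<\beta<1$. Young's inequality yields
$$e(\rho)^2\le C\beta\,e(\rho+2h)^2+C_\beta h^{-N'},$$
with $N'$ independent of $\beta$. Choose $\beta$ so that $C\beta\le2^{-N'-1}$, and iterate along $\rho_n=\frac1{10}-\frac{2^{-n}}{20}$. Since $e(\frac1{10})$ is finite, we obtain $e(\frac1{20})\le C$.

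*Step 3: conclusion.* This holds for every $I$. The local Sobolev embedding therefore gives
$$|(f*X^JK_{t_0})(x_0)|=|X^Ju(t_0,x_0)|\le C_J\|f\|_2\qquad\text{for all }J.$$
By duality, each $X^JK_{t_0}$ is bounded in $L^2(B(0,\frac1{10})\,x_0)$. Since $|x_0|\le1$, a second application of the Sobolev embedding bounds $X^IK_{t_0}(x_0)$. ∎

Consequently, for $1\le q_1\le q_2\le\infty$,
$$\|X^IS(t)X^Jf\|_{q_2}\le Ct^{-\frac{|I|+|J|}2-\frac Q2(\frac1{q_1}-\frac1{q_2})}\|f\|_{q_1}, \tag{4.4}$$
except when $|I|=|J|=0$ and $q_1=q_2\in\{1,\infty\}$. This follows from Young's inequality, or from the Calderón–Zygmund theorem when $|I|=|J|=0$ and $q_1=q_2$.

Let $\Gamma_t$ be the kernel of $S(t)\operatorname{div}$. Its entries are derivatives $\tilde X_jK_t$. Hence it has mean zero, $\Gamma_1\in\mathcal K_1$, and $|\Gamma_t(x)|\le C(\sqrt t+|x|)^{-Q-1}$. We set
$$\mathcal TF(t)=\int_0^tF(\tau)*\Gamma_{t-\tau}\,d\tau .$$

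### 4.3 Sobolev regularity

Let $\Pi_k^A=\mathbf 1_{[4^k,4^{k+1})}(A)\,\mathbb P$.

**Proposition 4.2.** For all $N$, we have $\|\Pi_j\Pi^A_k\|_{L^2\to L^2}\le C_N4^{-N|j-k|}$. Hence, for $v\in L^2_\sigma$ and $\ell\in\mathbb R$,
$$\|A^{\ell/2}v\|_2\simeq\|v\|_{\dot H^\ell},\qquad \sum_k2^{k\ell}\|\Pi_k^Av\|_2\simeq\|v\|_{\dot B^\ell_{2,1}} .$$

*Proof.* Write $\Pi_k^A=e^{-4^{-k}A}e^{4^{-k}A}\Pi_k^A$. By (4.4), $\|\mathcal L^N\Pi_k^A\|\le C4^{Nk}$, which settles the case $j\ge k$.

Since $\mathbb P$ is bounded on each $\dot H^{2n}$, we have $\|A^N\mathbb P\Pi_j\|=\|(\mathbb P\mathcal L)^N\mathbb P\Pi_j\|\le C4^{Nj}$. Taking adjoints settles the case $j\le k$. The equivalences follow from Schur's test. ∎

We record two consequences. First, let $\varphi$ be a test field. Then $t\mapsto S(t)\varphi$ is continuous on $[0,\infty)$ in $\dot H^{2n}$ for every $n\ge0$. Using Theorem 4.1 for large $|x|$, we see that
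$$t\mapsto S(t)\varphi\ \text{ is locally bounded in }\mathcal K_0\text{ and continuous in }\mathcal C^\infty_{loc},\qquad S(0)\varphi=\mathbb P\varphi. \tag{4.5}$$
By density, $S(t)$ is strongly continuous on $L^q$ for $1<q<\infty$.

Second, let $w=S(t)w_0+\mathcal TF$ with $w_0\in H$ and $F\in L^2(0,T;H)$. Then $w$ is continuous in $H$, and
$$\|w(t)\|_H^2+\int_0^t\|\nabla w\|_H^2\le C\|w_0\|_H^2+C\int_0^t\|F\|_H^2 . \tag{4.6}$$
For $H=\dot H^\ell$, this follows from (4.2) and Proposition 4.2. For $H=\tilde H^\ell$, apply (4.2) with index $0$ to $\tilde{\mathcal L}^{\ell/2}w$. This is legitimate because $\tilde{\mathcal L}$ commutes with left-invariant operators.

## 5. Well-posedness in $BMO^{-1}$: proof of Theorem 1.2

### 5.1 Linear and bilinear estimates

For $u_0=\operatorname{div}F\in BMO^{-1}$, set $S(t)u_0=F*\Gamma_t$. By Section 2.3, this does not depend on $F$.

**Lemma 5.1.** We have $\|S(\cdot)u_0\|_{\mathcal X_\infty}\le C\|u_0\|_{BMO^{-1}}$. If $u_0\in L^Q$, then $\|S(\cdot)u_0\|_{\mathcal X_T}\to0$ as $T\to0$, uniformly on compact subsets of $L^Q$.

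*Proof.* The $L^\infty$ bound follows from (2.7), since $\Gamma_t$ has mean zero.

Let $B=B(x,R)$, and decompose $F-F_{2B}=F_1+F_2$, with $F_1$ supported in $2B$ and $F_2$ supported outside $2B$. By (2.7), $|F_2*\Gamma_t|\le CR^{-1}\|F\|_{BMO}$ on $B$. By (4.2) with $\ell=-1$ and the John–Nirenberg inequality,
$$\int_0^\infty\|S(t)\operatorname{div}F_1\|_2^2\,dt\le C\|F_1\|_2^2\le CR^Q\|F\|_{BMO}^2 .$$
This proves the first assertion. The second holds for test fields by (4.5), and in general by density. ∎

Following [KT], set
$$\|F\|_{\mathcal Y_T}=\sup_{0<t<T}t\|F(t)\|_\infty+\sup_{x\in G,\ R^2<T}R^{-Q}\int_0^{R^2}\!\!\int_{B(x,R)}|F| .$$
Then $\|u\otimes v\|_{\mathcal Y_T}\le\|u\|_{\mathcal X_T}\|v\|_{\mathcal X_T}$.

**Lemma 5.2.** We have $\|\mathcal TF\|_{\mathcal X_T}\le C\|F\|_{\mathcal Y_T}$.

The reduction to a local $L^2$ bound is that of [KT]. The use of maximal regularity and Carleson measures for that bound is close in spirit to [AF].

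*Proof.* Extending $F$ by zero, we may assume $T=\infty$ and $\|F\|_{\mathcal Y_\infty}=1$. By scaling and translation, it suffices to bound $|\mathcal TF(1,0)|$ and $\|\mathcal TF\|_{L^2((0,1)\times B(0,1))}$.

Covering $G$ by unit balls gives
$$\int_0^1\!\!\int|F|\,(1+|y|)^{-Q-1}\,dy\,d\tau\le C. \tag{5.1}$$
This bounds the contribution of $\tau<\frac12$ to $\mathcal TF(1,0)$. The rest is at most $C\int_{1/2}^1(1-\tau)^{-1/2}\tau^{-1}d\tau$.

Estimate (5.1) also bounds, pointwise on $(0,1)\times B(0,1)$, the contribution of $F\mathbf 1_{|y|\ge2}$. We may therefore assume that $F$ is supported in $(0,1)\times B(0,2)$, so that $\|F\|_{L^1}\le C$. By Fatou's lemma, we may also assume that $F$ vanishes near $t=0$.

Let $g$ be a space-time test field with $\|g\|_{L^2L^2}=1$. Set $\phi(\tau)=\int_\tau^\infty S(t-\tau)^*g(t)\,dt$ and $\Phi=\nabla\phi$. Then
$$\Big|\iint\mathcal TF\cdot\bar g\Big|\le\iint|F||\Phi|\le C\Big(\iint|F||\Phi|^2\Big)^{1/2}.$$
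By (4.2) with $\ell=1$ and Proposition 4.2,
$$\|\Phi(0)\|_2+\|\Phi\|_{L^2\dot H^1}+\|\partial_t\Phi\|_{L^2\dot H^{-1}}\le C .$$
Write $\Phi=e^{-t\mathcal L}\Phi(0)+\Psi$. The first term is controlled by (2.6). The function $\Psi$ satisfies the same bounds as $\Phi$, and $\Psi(0)=0$. Hence Hardy's inequality gives
$$\iint|F||\Psi|^2\le\int_0^\infty\|\Psi\|_2^2\,\frac{dt}t\le\|\Psi\|_{L^2\dot H^1}\|t^{-1}\Psi\|_{L^2\dot H^{-1}}\le2\|\Psi\|_{L^2\dot H^1}\|\partial_t\Psi\|_{L^2\dot H^{-1}}\le C .\qquad∎$$

### 5.2 Construction of the solution

For $\theta=(\zeta,\xi)\in\Theta_0$, consider the iterates
$$u^0=S_\theta(t)u_0,\qquad u^{n+1}=S_\theta(t)u_0-\zeta\,\mathcal T(u^n\otimes u^n). \tag{5.2}$$

**Proposition 5.3.** There is $\varepsilon_1>0$ with the following property. Suppose that $\|S_\theta(\cdot)u_0\|_{\mathcal X_T}\le\varepsilon\le\varepsilon_1$ for all $\theta\in\Theta_0$.

1. The iterates satisfy $\|u^n\|_{\mathcal X_T}\le2\varepsilon$. They converge to the unique fixed point $u_\theta$ of (5.2) in the ball of radius $2\varepsilon_1$, which is a Lipschitz function of $u^0$.
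2. For all $I$, we have $\|X^Iu_\theta(t)\|_\infty\le C_I\,\varepsilon\,t^{-(1+|I|)/2}$.
3. The function $X^Iu_\theta(t,x)$ is holomorphic in $\theta$ in the interior of $\Theta_0$.
4. If $(1,0)\in\Theta_0$ and $u=u_{(1,0)}$, then for real $\theta\in\Theta_0$ and $t,\zeta t\in(0,T)$,
$$u_\theta(t,x)=u(\zeta t,x\exp(t\xi)). \tag{5.3}$$

*Proof.* Item 1 follows from Lemma 5.2 and the contraction principle.

For Item 2 we split the time integral, as in [GPS]. If $|I|\ge1$, the kernel of $X^IS(t)$ is integrable. The semigroup law and Fubini's theorem then give, for $0<t'<t$,
$$X^Iu^{n+1}(t)=X^IS(t-t')u^{n+1}(t')-\zeta\int_{t'}^tX^I\big((u^n\otimes u^n)(\tau)*\Gamma_{t-\tau}\big)\,d\tau. \tag{5.4}$$
Let $M_k^n=\max_{|I|=k}\sup_{t<T}t^{(1+k)/2}\|X^Iu^n(t)\|_\infty$. Take $t'=(1-\delta)t$ with $\delta\le\frac12$, and use (2.3) to move the derivatives onto $u^n\otimes u^n$. For $k\ge1$, we get
$$M_k^{n+1}\le C_{k,\delta}\,\varepsilon+C_k\sqrt\delta\,\sum_{j=0}^kM_j^nM^n_{k-j},\qquad M_k^0\le C_k\varepsilon .$$
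Choose $\delta$ so that $4C_k\sqrt\delta\,\varepsilon_1\le\frac12$. Induction on $k$ then gives $\sup_nM_k^n\le C_k'\varepsilon$, and Item 2 follows.

The kernel $K_t$ is holomorphic in $\theta$ as a distribution. By Theorem 4.1, it is also holomorphic pointwise, together with its derivatives. Vitali's theorem, applied first to the integrals in (5.2) and then to the sequence $(u^n)$, gives Item 3.

Finally, for real $\theta$, the operator $S_\theta(t)$ is $e^{-\zeta tA}\mathbb P$ followed by the central translation by $\exp(t\xi)$. Hence (5.3) holds for each iterate, and so for the limit. ∎

*End of the proof of Theorem 1.2.* Let $\Theta_0$ be a small closed ball centered at $(1,0)$. Lemma 5.1 and Proposition 5.3 give existence and uniqueness for the integral equation, with Lipschitz dependence. By (5.3) and Cauchy's inequalities in $\zeta$, the function $u$ is smooth and satisfies the stated derivative bounds.

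For every test field $\varphi$,
$$\langle u(t),\varphi\rangle=\langle u_0,S(t)\varphi\rangle+\int_0^t\langle u\otimes u,\nabla S(t-\tau)\varphi\rangle\,d\tau . \tag{5.5}$$
By (4.5), (5.1) and (2.8), this tends to $\langle u_0,\varphi\rangle$ as $t\to0$. Since $S(t)\nabla=0$, it also shows that $\operatorname{div}u=0$.

For $\varphi\in\mathcal D_\sigma$, we have $S(t)\varphi=\varphi-\int_0^tS(\tau)\mathcal L\varphi\,d\tau$. Inserting this in (5.5) gives (1.2). Lemma 2.1 then provides a pressure. Each coordinate derivative $\partial_lp$ is a combination, with polynomial coefficients, of derivatives of $\partial_tu+\mathcal Lu+u\cdot\nabla u$. We normalize $p$ by
$$p(t,x)=\int_0^1\sum_lx_l\,(\partial_lp)(t,\tau x)\,d\tau, \tag{5.6}$$
and it is then smooth. ∎

## 6. Well-posedness in $L^Q$ and in $H$: proof of Theorem 1.3

### 6.1 Propagation of regularity

**Proposition 6.1.** In the setting of Proposition 5.3, with $\varepsilon_1$ small enough, the following holds for divergence-free $u_0$.

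1. If $u_0\in L^Q$, then $u_\theta\in\mathcal C_b([0,T);L^Q)$. If moreover $T=\infty$, then $u_\theta(t)\to0$ in $L^Q$ as $t\to\infty$.
2. If $u_0\in H$, then $u_\theta\in\mathcal C_b([0,T);H)$ and $\nabla u_\theta\in L^2(0,T;H)$, with bounds uniform in $\theta$.

*Proof.* Let $w^0=u^0$ and $w^n=u^n-u^{n-1}$ for $n\ge1$. Since $|u^n|\le2\varepsilon t^{-1/2}$, estimate (4.4) gives
$$\|w^{n+1}(t)\|_{q_2}\le C\varepsilon\int_0^t(t-\tau)^{-\frac12-\frac Q2(\frac1{q_1}-\frac1{q_2})}\,\tau^{-\frac12}\,\|w^n(\tau)\|_{q_1}\,d\tau. \tag{6.1}$$

*Item 1.* Taking $q_1=q_2=Q$ shows that $\sum w^n$ converges geometrically in $L^\infty(0,T;L^Q)$. Continuity for $t>0$ follows from the continuity of $t\mapsto\Gamma_t$ in $L^1$. Continuity at $t=0$ follows from Lemma 5.1 and the bound
$$\|\mathcal T(u_\theta\otimes u_\theta)(t)\|_Q\le C\|u_\theta\|_{\mathcal X_t}\|u_\theta\|_{L^\infty L^Q}.$$
If $T=\infty$, then $w^0(t)\to0$ in $L^Q$ by (4.4) and density. By (6.1) and dominated convergence, each $w^n(t)$ tends to $0$, and so does their sum.

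*Item 2.* We first bound the iterates in $L^2(0,T;L^\infty)$. Let $g_n(t)=t^{1/4}\|w^n(t)\|_{2Q}$. Decompose $u_0$ dyadically with respect to the sub-Laplacian that defines $H$, and let $c_j$ be the $H$ norm of the $j$-th piece. By (2.4) and (4.4),
$$g_0(t)\le C\sum_jc_j\min\big\{(4^jt)^{1/4},(4^jt)^{-(Q-2)/4}\big\}.$$
Thus $\|g_0\|_{L^2(dt/t)}\le C\|u_0\|_H$. By (4.4), we also have $\sqrt t\|w^0(t)\|_\infty\le Cg_0(t/2)$.

Next, (6.1) with $q_1=2Q$ and $q_2\in\{2Q,\infty\}$ gives
$$g_{n+1}(t)+\sqrt t\,\|w^{n+1}(t)\|_\infty\le C\varepsilon\int_0^1(1-\tau)^{-3/4}\tau^{-3/4}g_n(t\tau)\,d\tau. \tag{6.2}$$
By Minkowski's inequality, $h(t)=\sum_n\|w^n(t)\|_\infty$ satisfies $\|h\|_{L^2(0,T)}\le C\|u_0\|_H$.

Now (4.6) and (2.5) yield
$$\|u^{n+1}(t)\|_H^2\le C\|u_0\|_H^2+C\int_0^th^2\|u^n\|_H^2\,d\tau .$$
By induction, $\|u^n(t)\|_H^2\le C\|u_0\|_H^2\exp(C\int_0^th^2)$. This bound passes to the limit. Hence $u_\theta\otimes u_\theta\in L^2(0,T;H)$, and (4.6) completes the proof. ∎

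### 6.2 Uniqueness and stability

Let $u\in\mathcal C([0,T];L^Q)$ be a solution. By Lemma 2.1, identity (1.2) holds for every divergence-free $\varphi\in\mathcal K_0$.

Given a test field $\varphi$, set $\phi(\tau)=S(t-\tau)\varphi$. By (4.5), this function is $\mathcal C^1$ with values in $L^{Q/(Q-1)}$, and $\phi'=\mathbb P\mathcal L\phi$. Since $\mathbb Pu=u$ by (2.8), we obtain
$$\frac d{d\tau}\langle u,\phi\rangle=\langle u\otimes u,\nabla\phi\rangle .$$
This gives (5.5), so $u$ is mild.

We now use the weak-type argument of Meyer [Me]. We claim that
$$\|\mathcal TF(t)\|_{L^{Q,\infty}}\le C\sup_{\tau<t}\|F(\tau)\|_{L^{Q/2,\infty}} . \tag{6.3}$$
Normalize the supremum to be $1$, and split the integral at $t-\tau=\rho$. The part $t-\tau<\rho$ has $L^{Q/2,\infty}$ norm at most $C\rho^{1/2}$. The other part is bounded pointwise by $C\int_\rho^\infty\tau^{-3/2}d\tau\le C'\rho^{-1/2}$. Choosing $C'\rho^{-1/2}=\lambda/2$ gives
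$$|\{|\mathcal TF(t)|>\lambda\}|\le C(\rho^{1/2}/\lambda)^{Q/2}\le C\lambda^{-Q},$$
which is (6.3).

Let $v$ be a second solution in $\mathcal C([0,T];L^Q)$ with the same data. Then $w=u-v$ satisfies $w=-\mathcal T(w\otimes u+v\otimes w)$. Given $\delta>0$, split each of $u$ and $v$ into a part of norm at most $\delta$ in $L^\infty L^Q$ and a part bounded by some constant $M$. By (6.3) and $\|\Gamma_t\|_1\le Ct^{-1/2}$,
$$\sup_{t<T'}\|w(t)\|_{L^{Q,\infty}}\le C(\delta+M\sqrt{T'})\sup_{t<T'}\|w(t)\|_{L^{Q,\infty}} .$$
Hence $w=0$ on $[0,T']$ for small $T'$. Repeating the argument gives $w=0$ on $[0,T]$.

*End of the proof of Theorem 1.3.* Lemma 5.1 and Propositions 5.3 and 6.1 give local solutions, with an existence time that is uniform on compact subsets of $L^Q$. By uniqueness, they glue into a maximal solution. Every compact subinterval of $[0,T^*)$ is covered by finitely many overlapping local solutions, which gives the regularity statements. For small data we take $T=\infty$.

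It remains to prove the Lipschitz dependence. The difference $w=u-v$ of two such global solutions with data in $H$ satisfies
$$w=S(t)w(0)-\mathcal T(w\otimes u+v\otimes w).$$
The computation leading to (6.2) gives $\|w\|_{L^2L^\infty}\le C\|w(0)\|_H$. By (2.5),
$$\|w\otimes u+v\otimes w\|_H\le C(\|u\|_\infty+\|v\|_\infty)\|w\|_H+C\|w\|_\infty(\|u\|_H+\|v\|_H).$$
We conclude with (4.6) and Gronwall's lemma. ∎

## 7. Smoothing effects: proofs of Theorems 1.4 and 1.5

### 7.1 Analyticity in step two

We use Morrey's theorem [Mo] in the following form: a smooth solution of a second order nonlinear system that is analytic in all its arguments, and whose principal symbol along the solution is invertible, is real analytic.

*Proof of Theorem 1.4, Item 1.* It suffices to treat the solutions given by Proposition 5.3. Write $x=(y,z)\in\mathfrak g_1\times\mathfrak g_2$, so that $X_j=\partial_{y_j}+b_j(y)\cdot\partial_z$ with $b_j$ linear. Identity (5.3) reads $u_\theta(t,y,z)=u(\zeta t,y,z+t\xi)$.

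By Proposition 5.3, near any point $(t_0,x_0)$ with $t_0>0$, the function $u$ extends to a smooth function of $y$ and of the complex variables $t=t'+it''$ and $z=z'+iz''$. This extension is holomorphic in $(t,z)$. Formula (5.6), centered at $x_0$, extends $p(t,x)-p(t,x_0)$ in the same way. We denote this extension by $p$. System (1.1) remains valid by analytic continuation.

Let $X_j$ act in the variables $(y,z')$, and set
$$\mathcal E=-\mathcal L+\partial_{t'}^2+\partial_{t''}^2+\Delta_{z'}+\Delta_{z''}.$$
This operator is elliptic in $(t',t'',y,z',z'')$ and has real polynomial coefficients. By the Cauchy–Riemann equations, it acts on $u$ and $p$ as $-\mathcal L$. Take the divergence of (1.1), and use $\operatorname{div}u=0$ and the fact that brackets are central. We find
$$\mathcal Eu=\partial_{t'}u+u\cdot\nabla u+\nabla p,$$
$$\mathcal Ep-2\sum_{i,j}[X_i,X_j]X_ju_i=-\sum_{i,j}\big(X_iu_j\,X_ju_i+u_j[X_i,X_j]u_i\big).$$
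Each bracket is a constant vector field. The real and imaginary parts of $(u,p)$ therefore solve a second order system whose principal symbol is triangular, with the symbol of $\mathcal E$ on the diagonal. By Morrey's theorem, $u$ is real analytic. By (5.6), so is $p$. ∎

### 7.2 Gevrey regularity in the last stratum

*Proof of Theorem 1.4, Item 2.* Let $N_k=\sup_tt^{(1+rk)/2}\|Z^ku(t)\|_\infty$, which is finite by Theorem 1.2. Since $Z$ is central, (5.4) gives, for $k\ge1$,
$$Z^ku(t)=ZS(t-t')Z^{k-1}u(t')-\int_{t'}^tZ^k(u\otimes u)(\tau)*\Gamma_{t-\tau}\,d\tau .$$
Take $t'=(1-\frac1{2k})t$, so that $(t/t')^{1+rk/2}\le e^{1+r/2}$. By (4.4),
$$N_k\le C_Zk^{r/2}N_{k-1}+C\sum_{j=0}^k\binom kjN_jN_{k-j},$$
with constants independent of $k$.

After decreasing $\varepsilon_0$, we can absorb the terms $j=0$ and $j=k$. Since $r\ge2$, the numbers $\gamma_k=N_k(k!)^{-r/2}/\|u_0\|_{BMO^{-1}}$ satisfy $\gamma_0\le C$ and
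$$\gamma_k\le C_Z\gamma_{k-1}+C\sum_{0<j<k}\gamma_j\gamma_{k-j}.$$
For $k\ge1$, they are dominated by the Taylor coefficients of the solution of $f=C_Zw(\gamma_0+f)+Cf^2$ with $f(0)=0$. This solution is analytic near $w=0$, so $\gamma_k$ grows at most geometrically. ∎

For the optimality statements we use a form of the classical two-constants theorem [R].

**Lemma 7.1.** Let $\mathbb D$ be a closed disc centered at $0$. There is a probability measure $\nu$ on $\mathbb D$ with the following properties.

1. Every $\nu$-null subset of $\mathbb D\cap\mathbb R$ is Lebesgue-null.
2. If the functions $\phi_k$ are subharmonic near $\mathbb D$ and uniformly bounded above on $\mathbb D$, then $b=\limsup_k\phi_k$ satisfies $b(0)\le\int b\,d\nu$.

*Proof.* For each non-real $a$ on the circle of half the radius, take the harmonic measure at $a$ of the upper or lower half-disc that contains $a$. Let $\nu$ be the average of these measures over the circle. Harmonic measure on a half-disc is equivalent to arc length, which gives Item 1. The sub-mean value inequality gives $\phi_k(0)\le\int\phi_k\,d\nu$, and Fatou's lemma gives Item 2. ∎

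Let $v\in H$ be divergence-free, and let $u^a$ be the solution with data $av$. The arguments of Sections 5 and 6, and the bound just proved, apply to small complex $a$. The iterates (5.2) are polynomials in $a$. Hence $u^a(t)/a$ and its derivatives are holomorphic near a small disc $\mathbb D$, and the value of $u^a(t)/a$ at $a=0$ is $S(t)v$.

*Proof of Theorem 1.4, Item 3.* Here $\theta=(1,0)$. The projector $\mathbb P$ is not zero. Indeed, a nonzero test field $(f,0,\dots,0)$ cannot equal $\nabla\psi$ with $\psi\in\mathcal K_{-1}$, because $X_2\psi=0$ forces $\psi=0$.

We can thus choose $j$ such that $v=K_1e_j\ne0$. This field is real and divergence-free. It belongs to $\mathcal K_0$, hence to both spaces $H$. Let $v_\tau=K_\tau e_j$, so that $S(t)v=v_{1+t}$.

The operator $Z$ is injective on $L^2$ and commutes with $A$. For $\Lambda$ large, the projector $\Pi=\mathbf 1_{\{A\le\Lambda\}}\mathbf 1_{\{|Z|\ge1/\Lambda\}}$ therefore satisfies $\Pi v\ne0$. By homogeneity, for $k\ge1$,
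$$k^{-\frac Q4-\frac{rk}2}\|Z^kv_1\|_2=\|Z^kv_k\|_2\ge\Lambda^{-k}e^{-\Lambda k}\|\Pi v\|_2 .$$
Thus $\|Z^kv_\tau\|_2\ge c_\tau^kk^{rk/2}$ for some $c_\tau>0$. The semigroup law and the self-adjointness of $S(\tau)$ give
$$e_j\cdot Z^{2k}v_{2\tau}(0)=(-1)^k\|Z^kv_\tau\|_2^2 .$$

Fix $t>0$, and apply Lemma 7.1 to
$$\phi_k(a)=\frac{\log|Z^ku^a(t,0)/a|}{k\log k},\qquad k\ge2.$$
By Item 2, these functions are uniformly bounded above, and $b\le r/2$ on $\mathbb D$. The preceding computation, with $2\tau=1+t$, shows that $b(0)=r/2$. Hence $b=r/2$ holds $\nu$-almost everywhere, and so for almost every real $a\in\mathbb D$.

Finally, $Z$ is a constant vector field in exponential coordinates. If $u^a(t)$ were analytic at $0$, we would have $b(a)\le1$. ∎

### 7.3 The vertical radius on $\mathbb H^d$

The joint spectrum of $\mathcal L$ and $D_s$ is carried by the sets $\{\mathcal L=4(2n+d)|D_s|\}$, $n\in\mathbb N$ [TS, Section 2.3]. In particular, $\mathcal L\ge4d|D_s|$. Hence $(1,h\partial_s)\in\Theta$ for every complex $h$ with $|h|<4d$.

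*Proof of Theorem 1.5, Items 1 and 2.* Given $\sigma<4d$, choose $\Theta_0$ containing in its interior all the points $(1,h\partial_s)$ with $|h|\le\sigma$. Whenever Proposition 5.3 applies on $(0,T)$, it shows, together with Proposition 6.1, that $h\mapsto u(t,Y,s+th)$ has a bounded holomorphic extension to $\{|h|\le\sigma\}$ with values in $E$. Cauchy's inequalities give
$$\|\partial_s^ku(t)\|_E\le C(t)\,k!\,(\sigma t)^{-k}\qquad(0<t<T). \tag{7.1}$$

By Lemma 5.1, we may take $T=\infty$ for data that are small in $BMO^{-1}$. This proves Item 1. For any data in $L^Q$ we may take some $T>0$ depending on $\sigma$, which gives the lower limit as $t\to0$.

For the global solutions of Theorem 1.3, Item 2, we have $\|u(t_0)\|_{BMO^{-1}}\le\varepsilon_\sigma$ when $t_0$ is large. Item 1 and uniqueness then give $\operatorname{rad}_E(u(t))\ge\sigma(t-t_0)$ for $t>t_0$. This yields the lower limit as $t\to\infty$. ∎

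*Proof of Item 3.* For $\lambda>0$, the function $f_\lambda=e^{-\lambda(|Y|^2-is)}$ is annihilated by $X_1+iX_{d+1}$, and $\mathcal Lf_\lambda=\tilde{\mathcal L}f_\lambda=4d\lambda f_\lambda$. Define
$$V(t)=\operatorname{Re}\Big[(e_1+ie_{d+1})\int_1^\infty e^{-4dt\lambda-\sqrt\lambda}f_\lambda\,d\lambda\Big],\qquad v=V(0). \tag{7.2}$$
This field is divergence-free and solves $\partial_tV+\mathcal LV=0$. By Plancherel's theorem in $s$, it belongs to every $\dot H^\ell$ and $\tilde H^\ell$. Hence $V(t)=S(t)v$. Moreover,
$$\|\partial_s^kV(t)\|_\infty=\int_1^\infty\lambda^ke^{-4dt\lambda-\sqrt\lambda}d\lambda,\qquad\|\partial_s^kV(t)\|_H^2=c\int_1^\infty\lambda^{2k}e^{-8dt\lambda-2\sqrt\lambda}d\lambda .$$
Therefore $\operatorname{rad}_E(V(t))=4dt$.

Take $\mathbb D$ so small that Item 1 applies with $\sigma=2d$, and set
$$b_t(a)=\limsup_{k\to\infty}\frac1k\log\frac{(4dt)^k\|\partial_s^ku^a(t)/a\|_E}{k!}=\log\frac{4dt}{\operatorname{rad}_E(u^a(t)/a)}.$$
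By (7.1) and the Schwarz lemma, Lemma 7.1 applies, and $b_t\le\log2$ on $\mathbb D$. Thus $0=b_t(0)\le\int b_t\,d\nu$.

Let $t_n=n$ or $t_n=1/n$. Item 2, whose proof is valid for complex data, gives $\limsup_nb_{t_n}\le0$ on $\mathbb D$. Fatou's lemma gives $\int\limsup_nb_{t_n}\,d\nu\ge0$. Hence $\limsup_nb_{t_n}(a)=0$ for almost every real $a\in\mathbb D$, which is the claim. ∎

### 7.4 The endpoint on $\mathbb H^1$

At $\sigma=4$, the weight $e^{\sigma t|D_s|}$ cancels all the dissipation on the space $\mathcal N=\ker(A-4|D_s|)\subset L^2_\sigma$. The structure of the nonlinearity compensates for this. Set $\omega(v)=X_1v_2-X_2v_1$ and $v^\perp=(-v_2,v_1)$. Then
$$v\cdot\nabla v=\tfrac12\nabla(v_1^2+v_2^2)+\omega(v)\,v^\perp . \tag{7.3}$$

**Lemma 7.2.** We have $\omega=0$ on $\mathcal N\cap\dot H^1$, and $A-4|D_s|\ge\frac25A$ on $\mathcal N^\perp$.

*Proof.* By complex conjugation, it suffices to treat the spectral subspace $D_s>0$. Let $v\in\dot H^1\cap L^2_\sigma$ lie in this subspace. Set $W_\pm=X_1\pm iX_2$ and $f_\pm=v_1\mp iv_2$. Then
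$$W_\pm^*W_\pm=\mathcal L\mp4D_s,\qquad W_\pm f_\pm=\mp i\,\omega(v),$$
where the second identity uses $\operatorname{div}v=0$. It follows that
$$2\langle(A-4D_s)v,v\rangle=\|W_+f_+\|_2^2+\langle(\mathcal L-4D_s)f_-,f_-\rangle\ge\|\omega(v)\|_2^2 . \tag{7.4}$$
This proves the first assertion.

If $W_+f=0$, then $(f,if)\in\mathcal N$. So when $v\perp\mathcal N$, the function $f_+$ is orthogonal to the level $n=0$. On the other levels, $\mathcal L-4D_s\ge\frac23\mathcal L$. Hence $\|\nabla f_+\|_2^2\le\frac32\|\omega(v)\|_2^2$. We also have $\|\nabla f_-\|_2^2\le\|W_-f_-\|_2^2=\|\omega(v)\|_2^2$. Therefore $2\|\nabla v\|_2^2\le\frac52\|\omega(v)\|_2^2$, and (7.4) gives the second assertion. ∎

*Proof of Theorem 1.5, Item 4.* Write $B^\ell=\dot B^\ell_{2,1}$. By (2.4), $B^1\hookrightarrow\dot H^1$ and $B^2\hookrightarrow L^\infty\cap\dot H^2$. Estimates (2.4) and (2.5) give
$$\|\Pi_k(g\,\Pi_jf)\|_2\le C\min\{1,4^{j-k}\}\,\|g\|_{B^2}\|\Pi_jf\|_2 .$$
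Summing over $j$ and $k$, we obtain
$$\|gf\|_{B^1}\le C\|g\|_{B^2}\|f\|_{B^1}. \tag{7.5}$$

Let $\mathcal Z$ be the space of divergence-free $v\in\mathcal C_b(\mathbb R_+;B^1)$ such that $\omega(v)\in L^1(\mathbb R_+;B^2)$. For $|h|<4$, let $S_h(t)=e^{-tA+th\partial_s}\mathbb P$. Its multiplier has modulus at most $e^{-t(\alpha-4|\lambda|)}\le1$. The projector onto $\mathcal N$ commutes with $A$ and $D_s$. Lemma 7.2 and Proposition 4.2 therefore give
$$\|\omega(S_h(t)\Pi_k^Af)\|_{B^2}\le C2^{3k}e^{-\frac25\,4^kt}\|\Pi_k^Af\|_2 .$$
Integrating in $t$ and summing over $k$, we find $\|S_h(\cdot)f\|_{\mathcal Z}\le C\|f\|_{B^1}$, uniformly for $|h|<4$.

By Minkowski's inequality, the Duhamel operator of $S_h$ is then uniformly bounded from $L^1(\mathbb R_+;B^1)$ to $\mathcal Z$. By Cauchy's formula, both operators are holomorphic in $h$. In view of (7.5), for $\|u_0\|_{B^1}$ small independently of $h$, Picard iteration solves
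$$v_h(t)=S_h(t)u_0-\int_0^tS_h(t-\tau)\big(\omega(v_h)\,v_h^\perp\big)\,d\tau .$$
The solution is holomorphic in $h$, and $\|v_h\|_{\mathcal Z}\le C\|u_0\|_{B^1}$.

By (7.3), $v_0$ is a mild solution of (1.1) in $\mathcal C_b(\mathbb R_+;L^4)$. Hence $v_0=u$ by Section 6.2. For real $h$, the iterates show that $v_h(t)=e^{th\partial_s}u(t)$. After applying $\mathbf 1_{\{|D_s|\le n\}}$, both sides are holomorphic in $h$, so the identity extends to $|h|<4$. Letting $n\to\infty$ and then $h\to\pm4i$ proves the estimate.

Finally, for $d=1$ the field $V$ of (7.2) satisfies $\omega(V)=0$. By (7.3), for every $a\in\mathbb R$, the field $aV$ solves (1.1) with $p=-a^2|V|^2/2$. If $a\ne0$, its radius is exactly $4t$. ∎

## 8. Comments and open problems

**The space $BMO^{-1}$.** The smallness condition of Theorem 1.2 is weaker than smallness in $L^Q$. Indeed, a field $\varphi\in\mathcal D_\sigma$ has mean zero, so it is the divergence of a test tensor. Sums of many distant left translates of $\varphi$ are therefore bounded in $BMO^{-1}$, and unbounded in $L^Q$.

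Let $\pi:G\to\mathbb R^m$ be the projection onto the first stratum. Since $X_j(f\circ\pi)=(\partial_jf)\circ\pi$, every solution of the Euclidean Navier–Stokes system lifts to a solution of (1.1). Lifting is bounded on $BMO^{-1}$ and on $\mathcal X_\infty$, and it preserves the norm $\sup_t\sqrt t\,\|e^{-t\mathcal L}f\|_\infty$ of $\dot B^{-1}_{\infty,\infty}$.

When $m\ge3$, two Euclidean counterexamples therefore carry over to $G$.

- Coiculescu and Palasek [CP] found large data in $BMO^{-1}$ with two distinct smooth solutions in $\mathcal X_\infty$. So smallness cannot be dropped from the uniqueness statement. See [MNY] for the two-dimensional analogue.
- Bourgain and Pavlović [BP] proved norm inflation in $\dot B^{-1}_{\infty,\infty}$. So this larger space cannot replace $BMO^{-1}$.

**Open problems.** We have not determined whether $\operatorname{rad}_E(u(t))\ge4dt$ holds for all $t>0$ under a smallness condition in $H$ alone. Our endpoint result needs $d=1$, because of (7.3), and Besov data, because of (7.5). On groups of step $r\ge3$, we have found the optimal Gevrey class only along the last stratum. Finally, whether $T^*$ can be finite in Theorem 1.3 remains open. The energy is supercritical on every group considered here.

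## References

[A] S. Angenent, *Nonlinear analytic semiflows*, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990).

[AF] P. Auscher, D. Frey, *A new proof for Koch and Tataru's result on the well-posedness of Navier–Stokes equations in $BMO^{-1}$*, arXiv:1310.3783.

[BP] J. Bourgain, N. Pavlović, *Ill-posedness of the Navier–Stokes equations in a critical space in 3D*, J. Funct. Anal. 255 (2008).

[CJ] D. Chamorro, O. Jarrín, *On a pointwise estimate for a weighted rough singular integral operator in stratified Lie groups and applications*, arXiv:2608.30970.

[CP] M. P. Coiculescu, S. Palasek, *Non-uniqueness of smooth solutions of the Navier–Stokes equations from critical data*, arXiv:2503.14699.

[CRT] T. Coulhon, E. Russ, V. Tardivel-Nachef, *Sobolev algebras on Lie groups and Riemannian manifolds*, Amer. J. Math. 123 (2001).

[F] G. B. Folland, *Subelliptic estimates and function spaces on nilpotent Lie groups*, Ark. Mat. 13 (1975).

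[FLT] G. Furioli, P. G. Lemarié-Rieusset, E. Terraneo, *Unicité dans $L^3(\mathbb R^3)$ et d'autres espaces fonctionnels limites pour Navier–Stokes*, Rev. Mat. Iberoamericana 16 (2000).

[FR] V. Fischer, M. Ruzhansky, *Quantization on Nilpotent Lie Groups*, Birkhäuser, 2016.

[FS] G. B. Folland, E. M. Stein, *Hardy Spaces on Homogeneous Groups*, Princeton University Press, 1982.

[GPS] P. Germain, N. Pavlović, G. Staffilani, *Regularity of solutions to the Navier–Stokes equations evolving from small data in $BMO^{-1}$*, Int. Math. Res. Not. (2007).

[J] D. Jerison, *The Poincaré inequality for vector fields satisfying Hörmander's condition*, Duke Math. J. 53 (1986).

[K] T. Kato, *Strong $L^p$-solutions of the Navier–Stokes equation in $\mathbb R^m$, with applications to weak solutions*, Math. Z. 187 (1984).

[KT] H. Koch, D. Tataru, *Well-posedness for the Navier–Stokes equations*, Adv. Math. 157 (2001).

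[Me] Y. Meyer, *Wavelets, paraproducts, and Navier–Stokes equations*, in Current Developments in Mathematics 1996, International Press.

[MNY] C. Miao, Y. Nie, W. Ye, *Non-uniqueness of smooth solutions to the Navier–Stokes equations on torus $\mathbb T^2$*, arXiv:2602.19074.

[Mo] C. B. Morrey, *On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations. I*, Amer. J. Math. 80 (1958).

[O] Y. Oka, *An existence and uniqueness result for the Navier–Stokes type equations on the Heisenberg group*, J. Math. Anal. Appl. 473 (2019).

[R] T. Ransford, *Potential Theory in the Complex Plane*, Cambridge University Press, 1995.

[TS] A. Tendani-Soler, *Sub-Riemannian Navier–Stokes system on the Heisenberg group: Weak solutions, well-posedness and smoothing effects*, arXiv:2407.11131.
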